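\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\di}{\operatorname{div}}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}

\begin{document}
\title[Steady Systems of Composite Type]{Well-Posedness of Multidimensional Steady Systems of Composite Type and Weak-Strong Uniqueness of Subsonic Flows and Transonic Shocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We develop a theory of boundary value problems and shock problems for multidimensional steady systems of conservation laws of elliptic-hyperbolic composite type. No decomposition is used. The structural hypothesis is that all standing waves carry energy in the same direction. The linearized problems are then Fredholm of index zero, and nondegenerate solutions, with or without a shock, persist under multidimensional perturbations. The perturbed solutions are unique among bounded entropy solutions that are close to them only in the uniform norm. This gives weak-strong uniqueness for subsonic flows and spherical transonic shocks of the three-dimensional steady full Euler system.
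\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A gas in steady motion in $\R^3$, with density $\rho$, velocity $u$, pressure $p$ and entropy $s$, obeys the Euler system
\begin{equation}\label{euler}
\di(\rho u)=0,\qquad \di(\rho u\otimes u)+\nabla p=0,\qquad \di(\rho Eu)=0,
\end{equation}
where $E$ is the sum of $\frac12|u|^2$ and the enthalpy. Admissible weak solutions also satisfy
\begin{equation}\label{second}
\di(\rho su)\ge0.
\end{equation}
Let $c$ be the sound speed. Where $|u|>c$, the system is hyperbolic in the direction of the flow. Where $0<|u|<c$, it has a triple real characteristic root and two non-real ones, and is said to be of \emph{elliptic-hyperbolic composite type}. Liu, Xu and Yuan \cite{LXY} pointed out that there is no theory of such systems in more than two independent variables (for two, see \cite{Dz}). The purpose of this paper is to give one, for classical and for weak solutions.

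The established method is to split the system at hand into elliptic and transport equations. S. Chen did this for transonic shocks in the plane \cite{Ch}, and Chen and Yuan in three-dimensional ducts \cite{CY}. In \cite{LXY} a decomposition based on the pressure was used to prove the stability of spherically symmetric subsonic flows and transonic shocks, under two conditions on the background solution. The condition for shocks was removed by Weng \cite{We} with the deformation-curl decomposition of Weng and Xin \cite{WX}. Relativistic and reacting flows have since been treated separately \cite{WZ,ZZ}. These methods depend on the algebra of the particular system. They also differentiate the equations, so they give uniqueness only among solutions whose derivatives are close to those of the background. Uniqueness in larger classes of piecewise smooth solutions is known for potential flows \cite{GCY} and for plane Euler flows in a duct \cite{FLY}.

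For weak solutions, the basic uniqueness theorem is the weak-strong principle of Dafermos \cite{Da1} and DiPerna \cite{Di}. In a steady problem it requires a convex entropy \emph{flux}, and this exists only for supersonic flows. In a subsonic flow the flux is indefinite, and data are given at both ends of the domain. Convex integration moreover produces many steady weak solutions (see \cite{CS} and Remark \ref{wild}). To our knowledge no weak-strong uniqueness theorem was available for three-dimensional steady subsonic flows.

Our starting observation is that the entropy flux of a subsonic flow, although indefinite, is strictly convex on the wave cone of the steady system. We take this property as the hypothesis on a general system (Definition \ref{down}), and impose nothing on the multiplicities of the characteristics. We prove the following.
\begin{itemize}
\item For strictly dissipative boundary conditions the linearized problem is Fredholm of index zero. If its kernel is trivial, the nonlinear problem is solvable for nearby data. The solution is unique, and stable in $L^2$, among all entropy solutions in an $L^\infty$ neighborhood (Theorem \ref{thmS}).
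\item The same holds when part of the boundary is a free shock front satisfying a Lopatinskii condition (Theorem \ref{thmT}). The competing front must be of class $C^{1,\alpha}$ for some $\alpha>0$, but only its $C^1$ norm has to be small. The flow behind it need only be bounded and measurable.
\item For the Euler system the hypotheses hold for every irrotational subsonic flow through a shell and for every spherical transonic shock (Theorems \ref{thmE1} and \ref{thmE2}). Thus nearby entropy solutions with smooth data are classical.
\end{itemize}
For the Euler system, the existence assertions overlap with \cite{LXY,We}, and the main new point is the uniqueness class. That class is a uniform neighborhood, so we do not settle the question of global uniqueness raised in \cite{LXY}. Characteristic boundaries, such as walls, are not treated either.

Several ideas come from elsewhere. We combine Friedrichs' positive systems \cite{Fr} with Tartar's compensated compactness \cite{Ta}, in a weighted estimate similar to H\"ormander's positive commutator method \cite{Ho2}. Dafermos \cite{Da2} used convexity on a cone for evolution systems with involutions; here the constraint is the system itself. The existence proof for shocks follows the outline of Majda \cite{Ma}. The H\"older estimate of the front uses Simon's scaling method \cite{Si}, and our requirement on traces is related to that of Leger and Vasseur \cite{LV}.

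Section \ref{sec2} contains the hypotheses and the basic estimate. Section \ref{sec3} treats fixed boundaries and Section \ref{sec4} treats shocks. The Euler system is discussed in Section \ref{sec5}. Section \ref{sec6} is an appendix with three linear lemmas.

\section{A basic estimate for systems of composite type}\label{sec2}

The index $j$ is summed from $1$ to $d$. We write $\norm{\cdot}_m$ for the norm of $H^m$ in the domain, and $\norm{\cdot}_{m,\p}$, $\norm{\cdot}_{m,\Gamma}$ for the norms on the boundary and on a part $\Gamma$ of it. By $\norm{V}_{-1}$ we mean the $H^{-1}(\R^d)$ norm of the extension of $V$ by zero.

\subsection{Downstream directions}
We consider smooth systems for $U(x)\in\R^N$ in Godunov's form,
\begin{equation}\label{sys}
\p_jF^j(U)=f(x,U),\qquad F^j=\nabla_U\Phi^j .
\end{equation}
The steady part of any hyperbolic system with a strictly convex entropy has this form in the entropy variables \cite{Go}. The matrices $A^j=\nabla_U^2\Phi^j$ are symmetric, and the entropy flux is $q^j=U\cdot F^j-\Phi^j$. Put $A(\xi)=\xi_jA^j$.

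\begin{definition}\label{down}
A covector $n$ is \emph{downstream} for a state $U$ if $\ip{A(n)V}{V}>0$ whenever $V\ne0$ and $A(\xi)V=0$ for some real $\xi\ne0$.
\end{definition}

Such a $V$ is the amplitude of a standing plane wave, and $\frac12\ip{A^jV}{V}$ is its energy flux. By compactness, the condition is open in $n$ and in the matrices $A^j$. The next lemma shows that it makes the system of composite type.

\begin{lemma}\label{spec}
Let $n$ be downstream and let $\eta$ be not parallel to $n$. Then $A(n)$ is invertible. Split $\mathbb C^N=\E^+\oplus\E^0\oplus\E^-$ according to the sign of the real parts of the eigenvalues of
\[
G(\eta)=-iA(n)^{-1}A(\eta).
\]
Then $G$ is diagonalizable on $\E^0$, the dimension of $\E^\pm$ is the number of negative eigenvalues of $A(n)$, and $\ip{A(n)V}{V}\ge0$ on $\E^0\oplus\E^-$.
\end{lemma}

\begin{proof}
A null vector of $A(n)$ would contradict the definition. The matrix $G$ is skew-adjoint for the nondegenerate Hermitian form $\ip{A(n)\,\cdot}{\cdot}$. Hence $\E^+$ and $\E^-$ are isotropic, dual to each other and orthogonal to $\E^0$, and distinct imaginary eigenvalues have orthogonal eigenspaces. For real $\lambda$, the eigenspace of $-i\lambda$ is $\ker A(\eta-\lambda n)$, and the form is positive there. An eigenvector in the range of $G+i\lambda$ would be orthogonal to itself, so there are no Jordan blocks. Thus the form is positive on $\E^0$, and the assertions follow.
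\end{proof}

Let $\Omega\subset\R^d$ be a bounded smooth domain with outer normal $\nu$. Everything below holds equally in $\R\times\mathbb T^{d-1}$. Let $U_b$ be a smooth solution of \eqref{sys} in $\overline\Omega$, extended smoothly to a neighborhood; the extension need not be a solution. From now on $A^j=A^j(U_b(x))$ unless another argument is shown. Boundary conditions have the form $\mathcal B(x,U)=g$, where $\mathcal B$ is smooth and takes values in a vector bundle over the boundary. Put $g_b=\mathcal B(x,U_b)$ and $B=\nabla_U\mathcal B(x,U_b)$. We use two hypotheses.
\begin{itemize}
\item[(H)] There is $\tau\in C^\infty(\overline\Omega)$ such that $\nabla\tau(x)$ is downstream for $U_b(x)$ at every $x\in\overline\Omega$.
\item[(D)] $A(\nu)$ is invertible and is positive definite on $\ker B$. The map $B$ is onto, and its rank is the number of negative eigenvalues of $A(\nu)$.
\end{itemize}
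Condition (D) is the usual strict dissipativity. It implies
\begin{equation}\label{diss}
\ip{A(\nu)V}{V}\ge c_0|V|^2-C|BV|^2,\qquad c_0>0.
\end{equation}

\subsection{Entropy solutions}
Functions on a $C^1$ domain $D$ will come with boundary values, denoted by the same letter. We say that $\p_jQ^j\le h$ \emph{up to the boundary} if
\[
\int_{\p D}\phi\,Q^j\nu_j-\int_DQ^j\p_j\phi\le\int_D\phi h\qquad\text{for all }\phi\in C^1(\overline D),\ \phi\ge0.
\]
Equalities up to the boundary are defined in the same way.

\begin{definition}\label{ent}
A bounded measurable function $U$ on $D$, with bounded measurable boundary values, is an \emph{entropy solution} if $\p_jF^j(U)=f$ and $\p_jq^j(U)\le U\cdot f$ up to the boundary.
\end{definition}

Any bounded distributional entropy solution with strong $L^1$ traces qualifies. The $L^\infty$ norm of an entropy solution is understood to include its boundary values.

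Let $U$ be an entropy solution, and let $\tilde U\in C^1(\overline D)$ have residual $\varrho=\p_jF^j(\tilde U)-f(x,\tilde U)$. Set
\[
V=U-\tilde U,\qquad P^j=F^j(U)-F^j(\tilde U),\qquad Q^j=q^j(U)-\tilde U\cdot F^j(U)+\Phi^j(\tilde U).
\]
By Taylor's formula,
\begin{equation}\label{taylor}
P^j=A^j(\tilde U)V+O(|V|^2),\qquad Q^j=\tfrac12\ip{A^j(\tilde U)V}{V}+O(|V|^3).
\end{equation}
Testing \eqref{sys} with $\phi\tilde U$ and using the symmetry of $A^j$, we find that up to the boundary
\begin{equation}\label{rel}
\begin{split}
\p_jP^j&=f(x,U)-f(x,\tilde U)-\varrho,\\
\p_jQ^j&\le V\cdot\p_jP^j-\p_j\tilde U\cdot\big(P^j-A^j(\tilde U)V\big)\le C|V|^2+|\varrho||V|.
\end{split}
\end{equation}

\subsection{The basic estimate}
In the following proposition, on each component of $\p\Omega$ the matrix $B$ either satisfies (D) or is the identity. The domain $D$ is $\Omega$, or is obtained from $\Omega$ by moving the components with $B=I$ to normal graphs of $C^1$ norm at most $\eps$.

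\begin{proposition}\label{basic}
Assume \textup{(H)}. For each $\kappa$ there are $\eps,C>0$ with the following property. Let $V$ and $h\ge0$ be square integrable on $D$, and let $V$ have square integrable boundary values. Suppose that there are fields $P^j,Q^j$ with
\[
|P^j-A^jV|\le\eps|V|,\qquad \big|Q^j-\tfrac12\ip{A^jV}{V}\big|\le\eps|V|^2\qquad\text{in }D\text{ and on }\p D,
\]
and that $|\p_jP^j|\le\kappa|V|+h$ and $\p_jQ^j\le\kappa|V|^2+h|V|$ up to the boundary. Then
\begin{equation}\label{basicest}
\norm{V}_0+\norm{V}_{0,\p}\le C\big(\norm{h}_0+\norm{BV}_{0,\p}+\norm{V}_{-1}\big).
\end{equation}
\end{proposition}

\begin{proof}
1. Otherwise there is a sequence with $\eps_k\to0$ for which the left side of \eqref{basicest} equals one and the three norms on the right tend to zero. Extend $V_k$ and $P_k^j$ by zero. They tend to zero weakly in $L^2(\R^d)$. The distribution $\p_jP_k^j$ is the sum of a function bounded in $L^2$ and a density bounded in $L^2(\p D_k)$. It is therefore bounded in $H^{-3/4}$, with support in a fixed ball, and so it tends to zero in $H^{-1}$. Hence $\p_j(A^jV_k)\to0$ in $H^{-1}(\R^d)$.

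2. By (H) there is $c_1>0$ such that $\ip{A(\nabla\tau)V}{V}\ge c_1|V|^2$ for all standing waves $V$, at all points near $\overline\Omega$. Fix $\lambda$ with $c_1\lambda\ge2\kappa+2$ and put $\phi=e^{-\lambda\tau}$. The inequality for $Q_k$ and \eqref{diss} give
\[
\frac{c_0}2\int_{\p D_k}\phi|V_k|^2+\frac\lambda2\int\phi\ip{A(\nabla\tau)V_k}{V_k}\le\kappa\int\phi|V_k|^2+o(1).
\]
By Lemma \ref{cc}, applied to $\phi(A(\nabla\tau)-c_1I)$, the second integral is at least $c_1\int\phi|V_k|^2-o(1)$. Thus $\norm{V_k}_0+\norm{V_k}_{0,\p}\to0$, a contradiction.
\end{proof}

\section{Existence and weak-strong uniqueness for fixed boundaries}\label{sec3}

\subsection{Problem (S) and main result}\mbox{}

\medskip
\fbox{\parbox{0.9\textwidth}{Problem (S): Solve \eqref{sys} in $\Omega$ with $\mathcal B(x,U)=g$ on $\p\Omega$.}}
\medskip

The linearized operator is $LV=\p_j(A^jV)-\nabla_Uf\,V=A^j\p_jV+\mathcal CV$. For integers $m\ge0$ let $X^m$ be the Hilbert space of all $V\in H^m(\Omega)$ with $A^j\p_jV\in H^m(\Omega)$ and $V|_{\p\Omega}\in H^m(\p\Omega)$. The trace exists because $A(\nu)$ is invertible.

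\begin{theorem}\label{thmS}
Assume \textup{(H)} and \textup{(D)}.

\textup{(a)} For every $m\ge0$, the map $(L,B):X^m\to H^m(\Omega)\times H^m(\p\Omega)$ is Fredholm of index zero, and its kernel consists of smooth functions.

Suppose further that $U_b$ is \emph{nondegenerate}, that is, this kernel is trivial.

\textup{(b)} Let $m>d/2+1$. If $\norm{g-g_b}_{m,\p}$ is small, Problem \textup{(S)} has a solution with $\norm{U-U_b}_m\le C\norm{g-g_b}_{m,\p}$.

\textup{(c)} There are $\eps,C>0$ with the following property. Let $\bar U$ be a classical solution with data $\bar g$ and $U$ an entropy solution with data $g$. If $\norm{\bar U-U_b}_{C^1}+\norm{U-U_b}_{L^\infty}\le\eps$, then
\[
\norm{U-\bar U}_{L^2(\Omega)}\le C\norm{g-\bar g}_{L^2(\p\Omega)}.
\]
In particular $U=\bar U$ if $g=\bar g$.
\end{theorem}

\subsection{Proof of Theorem \ref{thmS}}\mbox{}

1. \emph{Higher order estimates.} Let $\tilde L=\tilde A^j\p_j+\mathcal C$, where the $\tilde A^j$ are smooth and symmetric. Suppose that $\delta=\norm{\tilde A-A}_{m'}$ is small, for some integer $m'\ge m$ with $m'>d/2+1$. We claim that
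\begin{equation}\label{Hm}
\norm{V}_m+\norm{V}_{m,\p}\le C\big(\norm{\tilde LV}_m+\norm{BV}_{m,\p}+\norm{V}_{m-1}+\norm{V}_{m-1,\p}\big).
\end{equation}
By the density statement in Lemma \ref{fried}, we may assume $V\in H^{m+1}$. Take finitely many smooth vector fields $Z_i$, tangent to $\p\Omega$, which span the tangent space of $\p\Omega$ at boundary points and $\R^d$ at interior points. Let $\mathbf V$ be the vector of all derivatives $Z^\beta V$ of order at most $m$. Since $A(\nu)$ is invertible,
\[
\sum_{|\beta|\le m}|\p^\beta V|\le C|\mathbf V|+C\sum_{|\beta|<m}|\p^\beta LV|.
\]
This bounds $[Z^\beta,L]V$ pointwise. By the product estimates in Sobolev spaces, $\norm{[Z^\beta,\tilde L-L]V}_0$ and, for $m\ge1$, $\norm{(\tilde L-L)V}_{m-1}$ are at most $C\delta\norm V_m$. Therefore
\begin{equation}\label{block}
|\tilde A^j\p_j\mathbf V|\le\kappa|\mathbf V|+h,\qquad\norm h_0\le C\big(\norm{\tilde LV}_m+\delta\norm V_m\big),
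\end{equation}
with $\kappa$ independent of $\tilde A$. The block diagonal system for $\mathbf V$ again satisfies (H) and (D). We apply Proposition \ref{basic} to it, with $P^j=\tilde A^j\mathbf V$ and $Q^j=\frac12\ip{\tilde A^j\mathbf V}{\mathbf V}$. The commutators $[Z^\beta,B]$ have lower order, and $\norm{\mathbf V}_{-1}\le C\norm V_{m-1}$. After absorbing $\delta\norm V_m$ we obtain \eqref{Hm}.

2. \emph{Proof of \textup{(a)}.} The last two terms of \eqref{Hm} are compact on $X^m$, and $\mathcal C$ played no special role. So $(L+t,B)$ has closed range and finite-dimensional kernel for every $t\ge0$. The index of this continuous family is constant, and by Lemma \ref{fried} it is zero for large $t$.

The kernel in $X^m$ is contained in the kernel in $X^0$. The codimension of the range is at least as large for $m$ as for $0$, because $H^m$ data are dense in $L^2$ data. Both indices vanish, so the two kernels coincide. This proves (a). The argument applies to any smooth symmetric operator satisfying (H) and (D).

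3. \emph{Inversion.} Let $U_b$ be nondegenerate. For small $\delta$ the last two terms of \eqref{Hm} can be omitted. Indeed, if this failed for $m=0$, a normalized sequence with $\delta_k\to0$ would have a weak limit in the kernel of $(L,B)$. The limit is zero, so these two terms tend to zero, contradicting \eqref{Hm}. The case $m\ge1$ follows by interpolation. In particular $(\tilde L,B)$ is injective. By Step 2 it is bijective on smooth functions.

4. \emph{Proof of \textup{(b)}.} With $U=U_b+V$, Problem (S) reads
\[
A^j(U_b+V)\p_jV+\mathcal CV=R(x,V),\qquad BV=g-g_b+R'(x,V),
\]
where $R$ and $R'$ are smooth and vanish to second order at $V=0$. Suppose first that $g$ is smooth. Start from $V_0=0$, and define $V_{k+1}$ by Step 3, with $V_k$ in the coefficients and on the right sides. Let $b_k=\norm{V_k}_m+\norm{V_k}_{m,\p}$. Then $b_{k+1}\le C\norm{g-g_b}_{m,\p}+Cb_k^2$, so $b_k\le2C\norm{g-g_b}_{m,\p}$ for all $k$.

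The difference $V_{k+1}-V_k$ solves the same linear problem, with right sides bounded pointwise by $C(b_k+b_{k-1})|V_k-V_{k-1}|$. By Step 3 with $m=0$, the iteration contracts in $L^2(\Omega)\times L^2(\p\Omega)$. By interpolation it converges in $C^1$ to a solution. A general $g$ is handled by smoothing and compactness.

5. \emph{Proof of \textup{(c)}.} Put $V=U-\bar U$. By \eqref{taylor} and \eqref{rel}, Proposition \ref{basic} applies with $h=0$. Since $|BV|\le|g-\bar g|+C\eps|V|$, it gives
\begin{equation}\label{nearly}
a:=\norm V_0+\norm V_{0,\p}\le C\big(\norm{g-\bar g}_{0,\p}+\norm V_{-1}\big).
\end{equation}
If (c) were false, there would be a sequence with $\eps_k\to0$, $a_k>0$ and $\norm{g_k-\bar g_k}_{0,\p}=o(a_k)$. Let $W$ be a weak limit of $V_k/a_k$, in $\Omega$ and on $\p\Omega$. The nonlinear remainders in \eqref{taylor} and in the first line of \eqref{rel} are $O(\eps_k|V_k|)$. Hence $W\in X^0$, $LW=0$ and $BW=0$, so $W=0$. Then $\norm{V_k}_{-1}=o(a_k)$, which contradicts \eqref{nearly}. \qed

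\section{Existence and weak-strong uniqueness of shocks}\label{sec4}

\subsection{Problem (T) and main result}
Let $d\ge3$ and $\p\Omega=\Gamma\cup\Gamma_1$, where $\Gamma$ and $\Gamma_1$ are disjoint unions of components. Let $n=-\nu$ on $\Gamma$. Suppose that a smooth upstream state $U_b^-$ is given near $\Gamma$, and that the jump $[F^j]=F^j(U_b)-F^j(U_b^-)$ satisfies $n_j[F^j]=0$ on $\Gamma$.

For a function $\psi$ on $\Gamma$ that is small in $C^1$, let $\Gamma_\psi=\{z+\psi(z)n(z):z\in\Gamma\}$. Let $\Omega_\psi$ be the domain bounded by $\Gamma_\psi$ and $\Gamma_1$, and $n^\psi$ its inner normal on $\Gamma_\psi$.

\medskip
\fbox{\parbox{0.9\textwidth}{Problem (T): Given $U^-$ near $\Gamma$ and $g$ on $\Gamma_1$, find $\psi$ and a solution $U$ of \eqref{sys} in $\Omega_\psi$ such that
\[
n^\psi_j\big(F^j(U)-F^j(U^-)\big)=0\ \text{ on }\Gamma_\psi,\qquad\mathcal B(x,U)=g\ \text{ on }\Gamma_1.
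\]}}
\medskip

When $A(n)$ is invertible, the Rankine-Hugoniot conditions can be solved near the background as
\begin{equation}\label{RH}
U=\mathcal S(U^-,n^\psi)\quad\text{on }\Gamma_\psi,
\end{equation}
with $\mathcal S$ smooth. Let $K\psi=K_1\nabla\psi+K_0\psi$ be the derivative at $\psi=0$ of
\[
\mathcal S\big(U_b^-(z+\psi n),n^\psi\big)-U_b(z+\psi n).
\]
Its principal part is $K_1\eta=A(n)^{-1}\eta_j[F^j]$. The linearized problem is given by
\[
\mathcal L(V,\psi)=\big(LV,\ (V-K\psi)|_\Gamma,\ BV|_{\Gamma_1}\big).
\]
We assume the following at each point of $\Gamma$.
\begin{itemize}
\item[(L)] The normal $n$ is downstream, and $A(n)$ has exactly one negative eigenvalue. For every tangential $\eta\ne0$, $K_1\eta\notin\E^0\oplus\E^-$.
\end{itemize}
The count of eigenvalues is Lax's condition for a shock of the first family, and the last requirement is a Lopatinskii condition. By Lemma \ref{spec}, $G(\eta)$ has a single eigenvalue $\mu$ with positive real part, and it is simple. Its spectral projector $\Pi(z,\eta)$ is smooth, and (L) says that $\Pi K_1\eta\ne0$. We also write $\Pi$ for a pseudodifferential operator on $\Gamma$ with this principal symbol.

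\begin{theorem}\label{thmT}
Assume \textup{(H)}, \textup{(L)}, and \textup{(D)} on $\Gamma_1$.

\textup{(a)} For every $m\ge0$, the map
\[
\mathcal L:X^m\times H^{m+1}(\Gamma)\to H^m(\Omega)\times H^m(\Gamma)\times H^m(\Gamma_1)
\]
is Fredholm of index zero, and its kernel consists of smooth functions.

Suppose further that this kernel is trivial.

\textup{(b)} Let $m>d/2+1$. If $\sigma=\norm{U^--U_b^-}_{C^{m+1}}+\norm{g-g_b}_{m,\Gamma_1}$ is small, Problem \textup{(T)} has a solution with $\norm\psi_{m+1,\Gamma}+\norm{U-U_b}_{H^m(\Omega_\psi)}\le C\sigma$.

\textup{(c)} For each $\alpha\in(0,1)$ there are $\eps,C>0$ with the following property. Let $(\bar U,\bar\psi)$ be a classical solution with data $(U^-,\bar g)$. Let $(U,\psi)$ be an entropy solution with data $(U^-,g)$ and $\psi\in C^{1,\alpha}(\Gamma)$. If
\[
\norm{U^--U_b^-}_{C^2}+\norm{\bar U-U_b}_{C^2}+\norm{\bar\psi}_{C^2}\le\eps,\qquad\norm{U-U_b}_{L^\infty}+\norm\psi_{C^1}\le\eps,
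\]
then
\[
\norm{U-\bar U}_{L^2(\Omega_\psi\cap\Omega_{\bar\psi})}+\norm{\psi-\bar\psi}_{C^{1,\alpha}(\Gamma)}\le C\norm{g-\bar g}_{L^2(\Gamma_1)}.
\]
In particular $(U,\psi)=(\bar U,\bar\psi)$ if $g=\bar g$.
\end{theorem}

\begin{remark}
In (c) no bound on the H\"older seminorm $[\nabla\psi]_\alpha$ is assumed. Its finiteness is used only to absorb it in Lemma \ref{front}.
\end{remark}

\subsection{Classical solutions}
We prove parts (a) and (b).

1. Let $\tilde L$ be as in Section \ref{sec3}, with $\delta$ small. We claim that
\begin{multline}\label{HmT}
\norm V_m+\norm V_{m,\p}+\norm\psi_{m+1,\Gamma}\le C\big(\norm{\tilde LV}_m+\norm{V-K\psi}_{m,\Gamma}+\norm{BV}_{m,\Gamma_1}\\
+\norm V_{m-1}+\norm V_{m-1,\p}+\norm\psi_{m,\Gamma}\big).
\end{multline}
If not, take a sequence with $\delta_k\to0$, with left side equal to one, and with all norms on the right tending to zero. By \eqref{block}, $\tilde A_k^j\p_j\mathbf V_k$ is bounded in $L^2$, and $\mathbf V_k\rightharpoonup0$. Lemma \ref{trace} gives $\Pi\mathbf V_k\to0$ in $L^2(\Gamma)$. Hence $\Pi K_1\nabla\psi_k\to0$ in $H^m(\Gamma)$. By (L) the operator $\Pi K_1\nabla$ has injective symbol, so $\psi_k\to0$ in $H^{m+1}(\Gamma)$. Then $V_k\to0$ in $H^m(\Gamma)$. The estimate \eqref{Hm} holds also with $B=I$ on $\Gamma$, and it yields a contradiction.

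2. By \eqref{HmT}, the index of $\mathcal L$ is defined and does not change when $L$ is replaced by $L+t$. Let $\mathsf N$ be the orthogonal projector onto the negative eigenline of $A(n)$. The boundary operator $I-\mathsf N$ satisfies (D) on $\Gamma$. So for large $t$, Lemma \ref{fried} gives a unique solution $V_\psi$ of
\[
(L+t)V=0,\qquad(I-\mathsf N)(V-K\psi)=0\ \text{ on }\Gamma,\qquad BV=0\ \text{ on }\Gamma_1.
\]
The index of $\mathcal L$ equals that of $\mathcal R\psi=V_\psi|_\Gamma-K\psi$, regarded as a map from $H^{m+1}(\Gamma)$ to the $H^m$ sections of the line bundle $\operatorname{ran}\mathsf N$.

By Lemma \ref{trace}, the map $\psi\mapsto\Pi V_\psi|_\Gamma$ is compact into $H^m(\Gamma)$. Thus $\Pi\mathcal R=-\Pi K_1\nabla$ modulo compact operators. By Lemma \ref{spec}, the symbol $\Pi$ maps the complexification of $\operatorname{ran}\mathsf N$ isomorphically onto $\E^+$. Therefore $\mathcal R$ differs by a compact operator from an elliptic pseudodifferential operator of order one. A scalar elliptic operator on a closed manifold of dimension at least two has index zero \cite{AS}. If the real line bundle is not trivial, we pass to a double cover, which doubles the index. So $\mathcal L$ has index zero. Smoothness of the kernel follows as in Section \ref{sec3}, and (a) is proved.

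3. Now let the kernel be trivial. Hypothesis (L) is open in the coefficients, so (a) holds also for $\tilde L$, with the same $K$. As in Step 3 of Section \ref{sec3}, the second line of \eqref{HmT} can be omitted, and the problem for $\tilde L$ is uniquely solvable in smooth functions.

Extend $n$ smoothly to $\overline\Omega$. Extend $\psi$ to a function $\phi$ by making it constant along normals and multiplying by a fixed cutoff. Put $\Theta(x)=x+\phi n$, and write $U\circ\Theta=U_b+\phi\,\p_nU_b+V$. Problem (T) becomes
\begin{gather*}
\tilde A^j(x,V,\phi,\nabla\phi)\p_jV+\mathcal CV=R(x,V,\phi,\nabla\phi)\quad\text{in }\Omega,\\
V-K\psi=R''(z,\psi,\nabla\psi)+S\quad\text{on }\Gamma,\qquad BV=g-g_b+R'(x,V)\quad\text{on }\Gamma_1.
\end{gather*}
The $\tilde A^j$ are symmetric and reduce to $A^j$ at zero. The functions $R,R',R''$ vanish to second order at zero. For $R$ this is because $U_b+\phi\,\p_nU_b$ agrees with $U_b\circ\Theta$ to first order. The term $S=\mathcal S(U^-,n^\psi)-\mathcal S(U_b^-,n^\psi)$, evaluated on $\Gamma_\psi$, is $O(\sigma)$ in $H^m(\Gamma)$. As a map from $\psi\in H^1(\Gamma)$ to $L^2(\Gamma)$ it has Lipschitz constant $O(\sigma)$. The iteration of Section \ref{sec3} is therefore bounded in the norm on the left of \eqref{HmT}, and it contracts in the same norm with $m=0$. This proves (b). \qed

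\subsection{A H\"older estimate of the front}
We turn to (c). Extend $\bar U$ to a fixed neighborhood of $\overline\Omega$, keeping $\norm{\bar U-U_b}_{C^2}\le C\eps$. Put
\[
\xi=\psi-\bar\psi,\qquad V=U-\bar U\ \text{ in }\Omega_\psi,\qquad M=\norm V_{L^2(\Omega_\psi)}+\norm\xi_{C^1}.
\]
The residual $\varrho$ of $\bar U$ is Lipschitz and vanishes in $\Omega_{\bar\psi}$. So in $\Omega_\psi$,
\begin{equation}\label{resid}
|\varrho|\le C\norm\xi_{C^0},\qquad\norm\varrho_{L^2}\le C\norm\xi_{C^0}^{3/2}.
\end{equation}
We identify points of $\Gamma_\psi$ with their projections $z\in\Gamma$. By \eqref{RH}, the boundary value $V(z)$ is a $C^2$ function of $(z,\psi,\nabla\psi)$ that vanishes at $(z,\bar\psi,\nabla\bar\psi)$. The mean value theorem gives
\begin{gather}
V(z)=K\xi+O(\eps)\big(|\xi|+|\nabla\xi|\big),\label{tr1}\\
V(z)-V(z')=\big(K_1(z')+O(\eps+|z-z'|)\big)\big(\nabla\xi(z)-\nabla\xi(z')\big)+O(M|z-z'|).\label{tr2}
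\end{gather}
For $x_0\in\Gamma_\psi$ and $r>0$ define
\[
e(x_0,r)=\Big(r^{-d}\int_{\Omega_\psi\cap\{|x-x_0|<r\}}|V(x)-V(x_0)|^2\,dx\Big)^{1/2}.
\]
Clearly $e(x_0,r)\le CM(1+r^{-d/2})$.

\subsubsection*{Rescaling} The next two lemmas use the same limit. Suppose that we have a sequence of pairs of solutions with $\eps_k\to0$, points $x_k\in\Gamma_{\psi_k}$ with $x_k\to x_*\in\Gamma$, radii $r_k\to0$, and numbers $N_k>0$ such that
\begin{equation}\label{blow}
M_k=o(N_k),\qquad[\nabla\xi_k]_\alpha\le N_k,\qquad e_k(x_k,r)\le CN_kr^\alpha\quad\text{for }r\ge r_k.
\end{equation}
Set
\[
W_k(x)=\frac{V_k(x_k+r_kx)-V_k(x_k)}{N_kr_k^\alpha}
\]
on the rescaled domain, and $W_k=0$ outside it. Freeze $A^j$, $n$ and $K_1$ at $x_*$, and use coordinates $x=(t,y)$ with $t=n\cdot x$. The rescaled domains converge locally in $C^1$ to $\{t>0\}$. By \eqref{tr2}, the boundary values of $W_k$ are locally bounded and equicontinuous. Along a subsequence they converge to a function $w(y)$, and $W_k\rightharpoonup W$ in $L^2_{\rm loc}$, with
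\begin{equation}\label{growth}
\int_{|x|<R}|W|^2\le CR^{d+2\alpha}\qquad(R\ge1).
\end{equation}

Apply \eqref{taylor} and \eqref{rel} with $\tilde U=\bar U_k+V_k(x_k)$. By \eqref{resid} and \eqref{tr1}, its residual is $O(M_k)$. After rescaling and normalizing we get fields $P_k^j,Q_k^j$ such that, on bounded sets and up to the boundary,
\begin{equation}\label{scaled}
\begin{gathered}
P_k^j=A^jW_k+o(1)|W_k|,\qquad Q_k^j=\tfrac12\ip{A^jW_k}{W_k}+o(1)|W_k|^2,\\
|\p_jP_k^j|\le o(1)(1+|W_k|),\qquad\p_jQ_k^j\le o(1)(1+|W_k|^2).
\end{gathered}
\end{equation}
Here we used that $r_k\to0$ and $r_k^{1-\alpha}M_k/N_k\to0$. In the limit,
\begin{equation}\label{half}
A^j\p_jW=0\ \text{ for }t>0,\qquad W=w\ \text{ for }t=0.
\end{equation}

\begin{lemma}\label{inner}
If $\eps$ is small, then $e(x_0,r)\le C\big(M+[\nabla\xi]_\alpha\big)r^\alpha$ for all $x_0\in\Gamma_\psi$ and $r>0$.
\end{lemma}

\begin{proof}
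1. Otherwise there is a sequence with $\eps_k\to0$, and there are $r_k'>0$, such that the finite numbers
\[
N_k=\sup\{r^{-\alpha}e_k(x_0,r):x_0\in\Gamma_{\psi_k},\ r\ge r_k'\}
\]
exceed $k(M_k+[\nabla\xi_k]_\alpha)$. Choose $x_k$ and $r_k\ge r_k'$ with $e_k(x_k,r_k)\ge\frac12N_kr_k^\alpha$. The trivial bound on $e$ forces $r_k\to0$. So \eqref{blow} holds, and
\begin{equation}\label{nontriv}
\int_{|x|<1}|W_k|^2\ge\tfrac14.
\end{equation}
By \eqref{tr2}, $w=0$. Thus $W$ solves $A^j\p_jW=0$ in all of $\R^d$ and vanishes for $t<0$. Each component is annihilated by the constant coefficient operator $\det A(\p)$, for which the plane $t=0$ is not characteristic. By Holmgren's theorem \cite[\S8.6]{Ho1}, $W=0$.

2. As in the proof of Proposition \ref{basic}, $A^j\p_jW_k\to0$ in $H^{-1}_{\rm loc}(\R^d)$. Let $\omega=\max\{2-t-\gamma_0|x|^2,0\}$, with $\gamma_0>0$ small. This function has compact support and is bounded below on the unit ball. At points of its support with $t\ge-1$ we have
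\[
-\nabla(\omega^2)=2\omega(n+2\gamma_0x),\qquad|2\gamma_0x|\le4\sqrt{\gamma_0}.
\]
So by (L) the covector $n+2\gamma_0x$ is downstream there, uniformly. We test the last inequality of \eqref{scaled} with $\omega^2$. The boundary term tends to zero, and we obtain
\[
\int\omega\ip{A(n+2\gamma_0x)W_k}{W_k}\le o(1).
\]
Lemma \ref{cc}, applied to a cutoff of $W_k$, now gives $\int\omega|W_k|^2\to0$. This contradicts \eqref{nontriv}.
\end{proof}

\begin{lemma}\label{front}
If $\eps$ is small, then $[\nabla\xi]_\alpha\le CM$.
\end{lemma}

\begin{proof}
1. Otherwise there is a sequence with $\eps_k\to0$ and $N_k:=[\nabla\xi_k]_\alpha>kM_k$. Choose $z_k,z_k'\in\Gamma$, at distance $r_k>0$, with
\[
|\nabla\xi_k(z_k)-\nabla\xi_k(z_k')|\ge\tfrac12N_kr_k^\alpha.
\]
Then $r_k\to0$. Let $x_k$ be the point of the front over $z_k$. By Lemma \ref{inner}, \eqref{blow} holds. In normal coordinates on $\Gamma$ centered at $z_k$, put
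\[
\zeta_k(y)=\fr{\xi_k(r_ky)-\xi_k(0)-r_k\nabla\xi_k(0)\cdot y}{N_kr_k^{1+\alpha}}.
\]
A subsequence converges in $C^1_{\rm loc}$ to a function $\zeta$ with $[\nabla\zeta]_\alpha\le1$, and $\nabla\zeta$ is not constant. By \eqref{tr2}, $w=K_1\nabla\zeta$ in \eqref{half}.

2. Take the Fourier transform of \eqref{half} in $y$, in the sense of tempered distributions. We get $\p_t\hat W=G(\eta)\hat W$. So on $\{\eta\ne0\}$,
\[
\Pi\hat W(0)=e^{-t\mu(\eta)}\,\Pi\hat W(t).
\]
Pair this with a test function supported away from $\eta=0$, and average over $R<t<R+1$. Since $\operatorname{Re}\mu>0$, the growth bound \eqref{growth} shows that the right side tends to zero as $R\to\infty$. Hence $(\Pi K_1\eta)\,\hat\zeta=0$ on $\{\eta\ne0\}$. By (L), $\hat\zeta$ is supported at the origin, so $\zeta$ is a polynomial. As $[\nabla\zeta]_\alpha$ is finite and $\alpha<1$, $\nabla\zeta$ is constant. This is a contradiction.
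\end{proof}

\subsection{Entropy solutions}
We finish the proof of (c). Put
\[
a=\norm V_{L^2(\Omega_\psi)}+\norm V_{0,\Gamma_1}+\norm\xi_{C^{1,\alpha}}.
\]
Apply Proposition \ref{basic} in $D=\Omega_\psi$, with $B=I$ on the front and $h=|\varrho|$. Together with \eqref{resid}, \eqref{tr1} and Lemma \ref{front}, it gives
\begin{equation}\label{last}
a\le C\big(\norm{g-\bar g}_{0,\Gamma_1}+\norm V_{-1}+\norm\xi_{C^1}\big).
\end{equation}
Suppose that (c) is false. Then there is a sequence with $\eps_k\to0$, $a_k>0$ and $\norm{g_k-\bar g_k}_{0,\Gamma_1}=o(a_k)$. Along a subsequence $\xi_k/a_k\to\zeta$ in $C^1(\Gamma)$. Also $V_k/a_k$, extended by zero, converges to some $W$ weakly in $L^2(\R^d)$, and its boundary values converge weakly in $L^2(\Gamma_1)$. By \eqref{resid}, $\varrho_k/a_k\to0$ in $L^2$. We pass to the limit in the first line of \eqref{rel}, using \eqref{tr1} on the front. This shows that $(W,\zeta)\in X^0\times H^1(\Gamma)$ and $\mathcal L(W,\zeta)=0$. So $W=0$ and $\zeta=0$. The right side of \eqref{last} is then $o(a_k)$, a contradiction. Theorem \ref{thmT} is proved. \qed

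\section{Subsonic flows and transonic shocks of the Euler system}\label{sec5}

Let $\theta$ be the temperature and $c_p$ the specific heat at constant pressure. We assume that $\rho,\theta,c^2,c_p>0$. Then \eqref{euler} has the form \eqref{sys}, with $\Phi^j=pu_j/\theta$ and $q^j=-\rho su_j$. If a perturbation $V$ changes $(p,u,s)$ by $(\pi,v,\dot s)$, then
\begin{equation}\label{form}
\theta\ip{A(\xi)V}{V}=(u\cdot\xi)\Big(\frac{\pi^2}{\rho c^2}+\rho|v|^2+\frac{\rho\theta}{c_p}\dot s^2\Big)+2\pi\,v\cdot\xi.
\end{equation}
The equation $A(\xi)V=0$ implies $((u\cdot\xi)^2-c^2|\xi|^2)\pi=0$. So at a subsonic state every standing wave has $\pi=0$. By \eqref{form}, \emph{every covector $n$ with $u\cdot n>0$ is downstream}. The eigenvalues of $A(n)$, for $|n|=1$, have the signs of $u\cdot n$ (three times) and $u\cdot n\pm c$.

\subsection{Subsonic flows}
Let $\p\Omega=\Gamma_0\cup\Gamma_1$. Let $U_b$ be a smooth subsonic flow with $u\cdot\nu<0$ on $\Gamma_0$ and $u\cdot\nu>0$ on $\Gamma_1$, all of whose streamlines run from $\Gamma_0$ to $\Gamma_1$. We prescribe $E$, $s$ and the tangential velocity on $\Gamma_0$, and $p$ on $\Gamma_1$.

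\begin{theorem}\label{thmE1}
Hypotheses \textup{(H)} and \textup{(D)} hold for this problem, whatever the vorticity of $U_b$. If $U_b$ is irrotational and has constant entropy, it is nondegenerate, and all conclusions of Theorem \ref{thmS} hold.
\end{theorem}

\begin{proof}
1. In (H) take $\tau$ to be the travel time from $\Gamma_0$. On $\Gamma_1$ one condition is given, and \eqref{form} with $\xi=\nu$ is positive when $\pi=0$. On $\Gamma_0$ four conditions are given. Write $u_\nu=u\cdot\nu$. On the kernel of these conditions we have $\dot s=0$, $v=v_\nu\nu$ and $\pi=-\rho u_\nu v_\nu$. There \eqref{form} equals $-\rho u_\nu(1-u_\nu^2/c^2)v_\nu^2$, which is positive. This proves (D).

2. Let $U_b$ be irrotational with constant entropy, so that $E$ is also constant. Take an element of the kernel; it is smooth. The perturbations of $s$ and $E$ are transported, hence zero. The momentum equation becomes $u\times\operatorname{curl}v=0$. So $\operatorname{curl}v=\lambda\rho u$, with $\lambda$ constant on streamlines. Since $v$ is normal to $\Gamma_0$, $\lambda=0$. As $\Omega$ retracts onto $\Gamma_0$, we have $v=\nabla\chi$ with $\chi=0$ on $\Gamma_0$. The mass equation and the condition on $\Gamma_1$ read
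\[
\di\big(\rho\nabla\chi-\rho c^{-2}(u\cdot\nabla\chi)u\big)=0\ \text{ in }\Omega,\qquad u\cdot\nabla\chi=0\ \text{ on }\Gamma_1.
\]
The maximum principle and Hopf's lemma give $\chi=0$.
\end{proof}

\begin{remark}
Classical solutions are preserved by $u\mapsto-u$. So Theorem \ref{thmE1} contains the Sobolev space version of \cite[Theorem 4.1]{LXY}, without the restriction made there on the Mach number.
\end{remark}

\subsection{Spherical transonic shocks}
Consider a polytropic gas in the shell $r_0<|x|<r_1$. Let $(U_b^-,U_b;r_b)$ be an outward radial flow with a transonic shock at $|x|=r_b$, as in \cite[\S5.1]{LXY}. Both states extend across the shock as radial solutions. We prescribe the whole supersonic state at $r_0$ and the pressure at $r_1$.

\begin{theorem}\label{thmE2}
For every such background solution, every $\alpha\in(0,1)$ and every $m\ge4$, there is $\eps>0$ with the following property. Suppose that the data at $r_0$ and $r_1$ are sufficiently close to those of the background in $H^{m+3}$ and $H^m$ respectively.

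\textup{(a)} There is a classical transonic shock solution, which is close to the background in $H^m$ on each side of its front.

\textup{(b)} Let $U$ have the same data and a $C^{1,\alpha}$ front within $\eps$ of the sphere $|x|=r_b$ in $C^1$. Suppose that on each side of the front $U$ is an entropy solution within $\eps$ of the background state in $L^\infty$, and that the Rankine-Hugoniot conditions hold. Then $U$ is the solution in \textup{(a)}.
\end{theorem}

\begin{proof}
1. In the supersonic region $A(x/|x|)$ is positive definite. The theory of symmetric hyperbolic systems \cite{BS} gives a solution $U^-$ in the shell, close to $U_b^-$ in $C^{m+1}$. Ahead of the front of $U$, test \eqref{rel} with $e^{-\lambda|x|}$, taking $\tilde U=U^-$ and $\lambda$ large. The flux $Q$ through the front is nonnegative, and we get $U=U^-$ there. It remains to verify the hypotheses of Theorem \ref{thmT} in $\Omega=\{r_b<|x|<r_1\}$. We have (H) with $\tau=|x|$, and (D) as before.

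2. Let $w^-$ and $w$ be the speeds of $U_b^-$ and $U_b$. The velocity jump is normal to the front, and a tilt of the front does not change the normal upstream velocity to first order. Hence $K_1\eta$ is the perturbation $v=(w^--w)\eta$, $\pi=\dot s=0$. For the solution of $\p_tV=G(\eta)V$ with this initial value,
\[
\Big(1-\frac{w^2}{c^2}\Big)\p_t^2\pi=|\eta|^2\pi,\quad\pi(0)=0,\quad\Big(1-\frac{w^2}{c^2}\Big)\p_t\pi(0)=i\rho w(w^--w)|\eta|^2\ne0.
\]
It grows exponentially, which proves (L).

3. Let $(V,\psi)$ be in the kernel of $\mathcal L$. Write $v'$ for the tangential part of $v$, and $\nabla',\Delta'$ for the operators on the unit sphere. Moving a radial shock changes neither $E$ nor the mass flux $m_0=r^2\rho w$. It increases the entropy jump, because the upstream Mach number increases with $r$. So at $r=r_b$,
\[
\dot E=0,\qquad Y=0,\qquad\dot s=a_0\psi,\qquad rv'=(w^--w)\nabla'\psi,
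\]
where $a_0>0$ and $Y$ is the relative perturbation of the radial mass flux. The perturbations $\dot E$ and $\dot s$ do not depend on $r$. Define $\chi$ by $\chi=(w^--w)\psi$ at $r_b$ and $\p_r\chi=-\pi/(\rho w)$. The tangential momentum equation gives $rv'=\nabla'\chi$. Bernoulli's law and the mass equation give
\[
Y=\frac1w\Big(1-\frac{w^2}{c^2}\Big)\p_r\chi-\Big(\frac\theta{w^2}+\frac1{c_p}\Big)a_0\psi,\qquad m_0\p_rY=-\rho\Delta'\chi.
\]
Project onto a spherical harmonic with eigenvalue $-\lambda\le0$. The coefficients satisfy
\[
Y'=\lambda k_1\chi,\qquad\chi'=k_2Y+k_3\chi(r_b),\qquad Y(r_b)=0,\qquad\chi'(r_1)=0,
\]
with positive functions $k_i(r)$. If $\chi(r_b)>0$, then $Y\ge0$ and $\chi'>0$ on $[r_b,r_1]$, which is impossible. A negative value is excluded in the same way. So $\chi(r_b)=0$, and then $\chi=Y=0$. The kernel is trivial, and Theorem \ref{thmT} applies.
\end{proof}

\begin{remark}\label{wild}
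The entropy inequality cannot be omitted. Take a uniform subsonic flow along the axis of $\R\times\mathbb T^2$. For small $\epsilon$ there is a nearby constant state $(\rho',u_1',p')$ with the same mass and momentum fluxes and with $E$ lower by $\epsilon^2/2$. Its entropy is lower, since $\theta\,ds=dE$ along this family. By \cite[Proposition 2]{DS} there are infinitely many weak solutions of
\[
\p_tv+\di(v\otimes v)=0,\qquad\di v=0\qquad\text{on }\mathbb T^2
\]
that have $|v|=\epsilon$ in a given time interval and vanish weakly at its ends. In a slab, replace the flow by the density $\rho'$, the pressure $p'$ and the velocity $(u_1',v(x_1/u_1',x'))$. This gives infinitely many weak solutions of \eqref{euler} with the same data, within $O(\epsilon)$ of the uniform flow. They violate \eqref{second} only on the upstream face of the slab. If that face is placed at a normal shock, \eqref{second} holds everywhere as a distribution. This is why Definition \ref{ent} imposes the inequality up to the front.
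\end{remark}

\section{Appendix}\label{sec6}

\subsection{Compensated compactness}
The following is a theorem of Tartar \cite{Ta}; for variable coefficients see also \cite{Ge}. We include the proof.

\begin{lemma}\label{cc}
Let $A^j$ and $H$ be continuous symmetric matrices on a compact set $\mathcal K$. Suppose that $\ip{H(x)V}{V}\ge0$ whenever $\xi_jA^j(x)V=0$ for some $\xi\ne0$. If the $W_k$ vanish outside $\mathcal K$, $W_k\rightharpoonup0$ in $L^2$, and $\p_j(A^jW_k)\to0$ in $H^{-1}(\R^d)$, then $\liminf\int\ip{HW_k}{W_k}\ge0$.
\end{lemma}

\begin{proof}
Let $\delta>0$. By compactness there is $C_\delta$ such that
\[
\ip{H(x)V}{V}\ge-\delta|V|^2-C_\delta|\xi_jA^j(x)V|^2\qquad(x\in\mathcal K,\ |\xi|=1,\ V\in\mathbb C^N).
\]
Choose smooth $\phi_i$ with $\sum\phi_i^2=1$ on $\mathcal K$, and points $x_i$, such that $|H-H(x_i)|+C_\delta\sum_j|A^j-A^j(x_i)|^2\le\delta$ on $\mathcal K\cap\operatorname{supp}\phi_i$. For $W=\phi_iW_k$ we have $\p_j(A^jW)\to0$ in $H^{-1}$, and $\hat W\to0$ in $L^2(\{|\xi|\le1\})$. By Plancherel's theorem,
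\[
\int\ip{H(x_i)W}{W}\ge-\delta\norm W_0^2-2C_\delta\norm{A^j(x_i)\p_jW}_{H^{-1}}^2-o(1)\ge-C\delta\norm W_0^2-o(1),
\]
with $C$ independent of $\delta$. Sum over $i$ and let $\delta\to0$.
\end{proof}

\subsection{Positive symmetric systems}
We use the following classical result \cite{Fr,LP,Tk}.

\begin{lemma}\label{fried}
Let $L=A^j\p_j+\mathcal C$ have smooth coefficients, with $A^j$ symmetric, and let $B$ satisfy \textup{(D)}. For each $m\ge0$ and all sufficiently large $t$, the map $(L+t,B):X^m\to H^m(\Omega)\times H^m(\p\Omega)$ is an isomorphism. Consequently $X^{m+1}$ is dense in $X^m$.
\end{lemma}

\subsection{Traces of the growing mode}
\begin{lemma}\label{trace}
Assume \textup{(L)}. Let $A_k^j\to A^j$ in $C^1$, with $A_k^j$ smooth and symmetric. Suppose that $V_k\rightharpoonup0$ in $L^2(\Omega)$, and that $A_k^j\p_jV_k$ and $V_k|_\Gamma$ are bounded in $L^2$. Then $\Pi V_k|_\Gamma\to0$ in $L^2(\Gamma)$.
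\end{lemma}

\begin{proof}
1. By density we may assume $V_k\in H^1$ near $\Gamma$. After multiplying by a cutoff, we work in a small chart $(t,y)$, where $t\ge0$ is the distance to $\Gamma$. There $\p_tV_k=G_k(t,y,D_y)V_k+h_k$, with $G_k$ a first order differential operator and $h_k$ bounded in $L^2$. Thus $\p_tV_k$ is bounded in $L^2_tH_y^{-1}$, and so $V_k\to0$ in $C_tH^{-1}_y$.

2. The symbol of $G_k$ has a simple eigenvalue $\mu_k$ with $\operatorname{Re}\mu_k\ge c_2|\eta|$, $c_2>0$. Its projector $\Pi_k$ satisfies $\Pi_kG_k=\mu_k\Pi_k$. These symbols are uniformly Lipschitz in $(t,y)$ and smooth in $\eta\ne0$. Let $T$ denote paradifferential quantization in $y$, and put $w_k=T_{\Pi_k}V_k$. For Lipschitz symbols the composition rule holds with a gain of one derivative, and so does G\aa rding's inequality \cite[Chapters 5 and 6]{Me}. Hence $\p_tw_k=T_{\mu_k}w_k+h_k'$ with $h_k'$ bounded in $L^2$, and
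\[
\operatorname{Re}\,(T_{\mu_k}w,w)_{L^2_y}\ge c_3\norm w_{H^{1/2}_y}^2-C\norm w_{L^2_y}^2,\qquad c_3>0.
\]
Integrating $\frac d{dt}\norm{w_k}^2_{L^2_y}$ over $t>0$, we get
\[
\norm{w_k(0)}^2_{L^2_y}+2c_3\norm{w_k}^2_{L^2_tH^{1/2}_y}\le C\norm{w_k}_{L^2}\le C.
\]
Since $w_k\to0$ in $L^2_tH^{-1}_y$, interpolation gives $w_k\to0$ in $L^2$. Therefore $w_k(0)\to0$ in $L^2_y$. At $t=0$, the operator $T_{\Pi_k}-T_\Pi$ tends to zero in norm on $L^2$, and $T_\Pi-\Pi$ has order $-1$. The lemma follows.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AS} M. F. Atiyah, I. M. Singer, The index of elliptic operators III, Ann. of Math. 87 (1968), 546--604.
\bibitem{BS} S. Benzoni-Gavage, D. Serre, \emph{Multidimensional Hyperbolic Partial Differential Equations}, Oxford Univ. Press, 2007.
\bibitem{GCY} G.-Q. Chen, H. Yuan, Uniqueness of transonic shock solutions in a duct for steady potential flow, arXiv:0811.0228.
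\bibitem{Ch} S. Chen, Stability of transonic shock fronts in two-dimensional Euler systems, Trans. Amer. Math. Soc. 357 (2005), 287--308.
\bibitem{CY} S. Chen, H. Yuan, Transonic shocks in compressible flow passing a duct for three-dimensional Euler systems, Arch. Ration. Mech. Anal. 187 (2008), 523--556.
\bibitem{CS} A. Choffrut, L. Sz\'ekelyhidi, Weak solutions to the stationary incompressible Euler equations, SIAM J. Math. Anal. 46 (2014), 4060--4074.
\bibitem{Da1} C. M. Dafermos, The second law of thermodynamics and stability, Arch. Rational Mech. Anal. 70 (1979), 167--179.
\bibitem{Da2} C. M. Dafermos, Quasilinear hyperbolic systems with involutions, Arch. Rational Mech. Anal. 94 (1986), 373--389.
\bibitem{DS} C. De Lellis, L. Sz\'ekelyhidi, On admissibility criteria for weak solutions of the Euler equations, Arch. Ration. Mech. Anal. 195 (2010), 225--260.
\bibitem{Di} R. J. DiPerna, Uniqueness of solutions to hyperbolic conservation laws, Indiana Univ. Math. J. 28 (1979), 137--188.
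\bibitem{Dz} A. Dzhuraev, \emph{Systems of Equations of Composite Type}, Longman, 1989.
\bibitem{FLY} B. Fang, L. Liu, H. Yuan, Global uniqueness of steady transonic shocks in two-dimensional compressible Euler flows, arXiv:1004.2002.
\bibitem{Fr} K. O. Friedrichs, Symmetric positive linear differential equations, Comm. Pure Appl. Math. 11 (1958), 333--418.
\bibitem{Ge} P. G\'erard, Microlocal defect measures, Comm. Partial Differential Equations 16 (1991), 1761--1794.
\bibitem{Go} S. K. Godunov, An interesting class of quasilinear systems, Dokl. Akad. Nauk SSSR 139 (1961), 521--523.
\bibitem{Ho2} L. H\"ormander, On the existence and the regularity of solutions of linear pseudo-differential equations, Enseign. Math. 17 (1971), 99--163.
\bibitem{Ho1} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, Springer, 1983.
\bibitem{LP} P. D. Lax, R. S. Phillips, Local boundary conditions for dissipative symmetric linear differential operators, Comm. Pure Appl. Math. 13 (1960), 427--455.
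\bibitem{LV} N. Leger, A. Vasseur, Relative entropy and the stability of shocks and contact discontinuities for systems of conservation laws with non-BV perturbations, Arch. Ration. Mech. Anal. 201 (2011), 271--302.
\bibitem{LXY} L. Liu, G. Xu, H. Yuan, Stability of spherically symmetric subsonic flows and transonic shocks under multidimensional perturbations, Adv. Math. 291 (2016), 696--757; arXiv:1505.02998.
\bibitem{Ma} A. Majda, The existence of multidimensional shock fronts, Mem. Amer. Math. Soc. 43 (1983), no. 281.
\bibitem{Me} G. M\'etivier, \emph{Para-differential Calculus and Applications to the Cauchy Problem for Nonlinear Systems}, Edizioni della Normale, 2008.
\bibitem{Si} L. Simon, Schauder estimates by scaling, Calc. Var. Partial Differential Equations 5 (1997), 391--407.
\bibitem{Tk} D. S. Tartakoff, Regularity of solutions to boundary value problems for first order systems, Indiana Univ. Math. J. 21 (1972), 1113--1129.
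\bibitem{Ta} L. Tartar, Compensated compactness and applications to partial differential equations, in \emph{Nonlinear Analysis and Mechanics: Heriot-Watt Symposium IV}, Pitman, 1979, 136--212.
\bibitem{We} S. Weng, Three dimensional spherical transonic shock in a hemispherical shell, arXiv:2503.14886.
\bibitem{WX} S. Weng, Z. Xin, Existence and stability of cylindrical transonic shock solutions under three dimensional perturbations, arXiv:2304.02429.
\bibitem{WZ} S. Weng, Y. Zhou, Three-dimensional steady transonic shocks for the relativistic Euler equations, arXiv:2609.09522.
\bibitem{ZZ} Z. Zhang, Y. Zhou, Structural stability of cylindrical transonic shocks to the three-dimensional Zeldovich-von Neumann-D\"oring combustion equations, arXiv:2610.25614.
\end{thebibliography}
\end{document}
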